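\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\begin{frontmatter}
\title{\bf When is strategic voting unavoidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain of preferences is dictatorial if every unanimous and strategy-proof rule on it has a dictator. Characterising these domains is a long-standing open problem. We prove that recognising them is coNP-complete. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, no efficiently certifiable condition is both necessary and sufficient. For path-connected domains, where earlier characterisations needed further assumptions, we solve the problem in full: we describe all unanimous strategy-proof two-voter rules and obtain a necessary and sufficient condition that can be tested in polynomial time. We pass from two voters to many by Slinko and White's method of moving like-minded voters in blocs. This also shows that on any dictatorial domain every unanimous non-dictatorial rule can be manipulated safely.
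\end{abstract}

\begin{keyword}
Dictatorial domain \sep Gibbard--Satterthwaite theorem \sep strategy-proofness \sep safe manipulation \sep computational complexity.
\end{keyword}
\end{frontmatter}

\section{Introduction}

\subsection{Overview}

The theorem of Gibbard (1973) and Satterthwaite (1975) assumes that voters may rank the alternatives in any way they please. In most applications only some rankings are admissible, and these form the \emph{domain} of the problem. On some domains, such as the single-peaked ones, the theorem fails. On others it survives, and they are called \emph{dictatorial}. We ask how the two kinds can be told apart. The simplest reason for the theorem to fail was identified by Aswal, Chatterji and Sen (2003).

\begin{example}\label{ex:seconds}
Suppose that each alternative comes first in some admissible order, and that every admissible order with $a$ first has $b$ second. Elect the favourite of voter~1 unless it is $a$, in which case let voter~2 choose between $a$ and $b$. Nobody can gain by lying, and nobody is a dictator.
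\end{example}

Such a domain is said to have the \emph{unique seconds property}. Like many conditions in this area, it concerns only the first two positions of the admissible orders. The next example shows that lower positions matter too. Orders are written from best to worst.

\begin{example}\label{ex:star}
Two voters choose among $a,b,c,z$, and nine orders are admissible:
\[
\begin{array}{ccc}
abzc & azbc & zabc\\
bcza & bzca & zbca\\
cazb & czab & zcab
\end{array}
\]
Elect $z$ unless both voters rank some alternative above it, and in that case elect the best such alternative. (If there are two, the voters have the same order.) Each voter gets her favourite among $z$ and the alternatives that the other ranks above $z$. So the rule is strategy-proof, although no alternative has a unique second. Now admit a tenth order, $abcz$. It brings no new pair into the first two positions, yet we shall see that it makes the domain dictatorial.
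\end{example}

Our first main result explains both examples for \emph{path-connected} domains. Join two alternatives if interchanging them at the top of some admissible order gives another admissible order; the domain is path-connected if the resulting graph is connected. We show that every unanimous strategy-proof two-voter rule then has the same shape. One voter chooses freely from a central part of the graph, which we call the \emph{trunk}. The rest of the graph consists of trees hanging from the trunk, and she can go out along a tree only as far as the other voter agrees at every step. This leads to a characterisation and to a polynomial-time test.

Our second main result is that, for arbitrary domains, deciding dictatorship is coNP-complete. The usual sufficient conditions exhibit a small structure inside the domain, such as a cycle or a suitable enumeration of the alternatives. Unless $\mathrm{NP}=\mathrm{coNP}$, no condition of this kind can cover all dictatorial domains.

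Both results concern electorates of every size, and here we use the approach of Slinko and White (2014). They studied voters who have the same preferences and consider the same strategic vote, and asked whether that vote is \emph{safe}, that is, harmless whichever of these voters cast it. We show that the absence of safe manipulations has a consequence which survives the merging of voters into blocs. This reduces the problem to two voters on every domain. It follows that our two main results also answer the question of where safe manipulation is unavoidable.

After a review of the literature, Section~\ref{sec:model} states the results and Section~\ref{sec:examples} illustrates them. Section~\ref{sec:tools} collects the tools, Sections~\ref{sec:blocs}--\ref{sec:hard} contain the proofs, and Section~\ref{sec:discussion} lists some remaining questions.

\subsection{Related literature}

Earlier work falls into three groups: sufficient conditions, characterisations within special classes, and algorithms.

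Aswal, Chatterji and Sen (2003) proved that \emph{linked} domains are dictatorial. Further sufficient conditions are due to Sato (2010), Pramanik (2015), and Panda, Pramanik and Saxena (2026). The general characterisation problem is discussed by Chatterjee and Sen (2014) and is recorded as still open by Panda et al. The classical characterisation of Kalai and Muller (1977) answers a different question, since their procedures must choose rationally from every subset of the alternatives.

Roy and Storcken (2019) characterised the dictatorial domains among those that are top-connected, pervasive and rich. Path-connected domains come from Chatterji, Sanver and Sen (2013). The work closest to our positive result is that of Chatterji and Zeng (2023). They proved that a path-connected domain satisfying a further condition, leaf symmetry, is non-dictatorial exactly when it has the unique seconds property. Example~\ref{ex:star} shows that this criterion fails without the further condition. Our rules generalise their projection and hybrid rules, which depend only on the voters' favourites. The device of testing a rule at two orders that differ only in the first two positions also comes from this literature, and our menus are the option sets of Barber\`a and Peleg (1990).

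Yang (2017) showed that linked domains can be recognised in polynomial time. Kirousis, Kolaitis and Livieratos (2021) gave a polynomial-time test for the existence of non-dictatorial issue-by-issue aggregators. We know of no earlier hardness result for dictatorial domains.

For ordinary manipulation, reductions to two voters are well known; see Sen (2001) for the unrestricted domain and Aswal et al.\ (2003) for minimally rich ones. The new part of our reduction concerns safe manipulation. Slinko and White (2014) proved that safe manipulation is unavoidable on the unrestricted domain, for all onto non-dictatorial rules. We borrow their maximal-subset argument and their use of blocs.

\section{The model and the results}\label{sec:model}

Let $\A$ be a finite set of at least three alternatives. A \emph{domain} $\D$ is a nonempty set of strict linear orders on $\A$. We write $\tau(P)$ for the top of the order $P$ and $\max_P B$ for its best member of $B\subseteq\A$. We write $[a\succ b]$ for the set of orders in $\D$ that rank $a$ above $b$. The domain is \emph{minimally rich} if every alternative is the top of one of its orders.

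A \emph{rule} is a map $F\colon\D^n\to\A$ with $n\ge2$. At a profile $R=(R_1,\dots,R_n)$, the order $R_i$ is the \emph{type} of voter $i$. We write $R^{W\to L}$ for the profile obtained when all voters in $W$ switch to $L\in\D$. The rule is
\begin{itemize}
\item \emph{unanimous} if $F(R)=a$ whenever every $R_i$ has top $a$;
\item \emph{strategy-proof} if $F(R)\succeq_{R_i}F(R^{\{i\}\to L})$ for all $R$, $i$ and $L$;
\item \emph{dictatorial} if there is an $i$ with $F(R)=\tau(R_i)$ for all $R$.
\end{itemize}

\begin{definition}[Dictatorial domain]
A domain is dictatorial if every unanimous strategy-proof rule on it, for any number of voters, is dictatorial.
\end{definition}

\begin{definition}[Safe manipulation]
A rule $F$ is safely manipulable if there are $R$, $i$ and $L$ such that $F(R^{\{i\}\to L})\succ_{R_i}F(R)$, and $F(R^{W\to L})\succeq_{R_i}F(R)$ for every set $W$ of voters of type $R_i$.
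\end{definition}

Such a vote is in particular safe in the sense of Slinko and White.

\begin{theorem}\label{thm:blocs}
For every domain $\D$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\D$ is dictatorial.
\item[(b)] Every unanimous strategy-proof two-voter rule on $\D$ is dictatorial.
\item[(c)] Every unanimous non-dictatorial rule on $\D$ is safely manipulable.
\end{enumerate}
\end{theorem}

The \emph{adjacency graph} $\Gamma$ of $\D$ has vertex set $\A$. It has an edge $ab$ if $\D$ contains two orders $abT$ and $baT$ with the same tail $T$. The domain is \emph{path-connected} if $\Gamma$ is connected, in which case it is minimally rich.

\begin{definition}[Trunk]
A nonempty set $K\subseteq\A$ is a trunk if the induced graph $\Gamma[K]$ is connected and, after the edges inside $K$ are deleted, each component of $\Gamma$ is a tree with exactly one vertex in $K$. For $x\in\A$, the vertex of $K$ in the tree of $x$ is its root $\rho_K(x)$, and the path in that tree from $x$ to $\rho_K(x)$ is its stem.
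\end{definition}

For a trunk $K$ and an order $P$ put
\begin{align*}
M_K(P)&=\{x\in\A : \text{the stem } x=x_0,\dots,x_k \text{ satisfies } x_0\succ_P\dots\succ_P x_k\},\\
N_K(P)&=\{x\in M_K(P) : \rho_K(x)=\rho_K(\tau(P))\}.
\end{align*}
Note that $K\subseteq M_K(P)$ and $\rho_K(\tau(P))\in N_K(P)$.

\begin{definition}[Coherent trunk]
A trunk $K$ is coherent if, for all $P,Q\in\D$,
\begin{equation}\label{eq:coherent}
\tau(P)\in M_K(P)\qquad\text{and}\qquad \max\nolimits_P M_K(Q)=\max\nolimits_Q N_K(P).
\end{equation}
In that case $f_K(P,Q)$ denotes the common value of the two maxima.
\end{definition}

We can now state the two main results. In statements about algorithms, a domain is given as a list of its orders.

\begin{theorem}\label{thm:path}
Let $\D$ be path-connected.
\begin{enumerate}
\item[(i)] Up to exchanging the voters, the unanimous strategy-proof two-voter rules on $\D$ are exactly the rules $f_K$, where $K$ is a coherent trunk.
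\item[(ii)] $\D$ is dictatorial if and only if it has no coherent trunk other than $\A$.
\item[(iii)] This condition can be tested in polynomial time.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hard}
Deciding whether a domain is dictatorial is coNP-complete. This remains true for minimally rich domains with at most $7|\A|$ orders.
\end{theorem}

\begin{corollary}\label{cor:nogood}
Unless $\mathrm{NP}=\mathrm{coNP}$, the dictatorial domains cannot be characterised by the existence of a structure that has polynomial size and can be verified in polynomial time.
\end{corollary}

Indeed, such a characterisation would put a coNP-complete problem in NP.

\section{Geometry of trunks. Further examples}\label{sec:examples}

We show how Theorem~\ref{thm:path} works, first in two familiar cases and then on Example~\ref{ex:star}.

\begin{example}[No leaves]
If $K\neq\A$ is a trunk, then $\A\setminus K$ contains a leaf of $\Gamma$. So a path-connected domain whose graph has no leaves is dictatorial. This recovers the Gibbard--Satterthwaite theorem, which our proofs do not use, and the sufficient condition of Panda et al.\ (2026).
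\end{example}

\begin{example}[Single-peaked preferences]
On the domain of all orders that are single-peaked on a line, $\Gamma$ is that line and the trunks are its intervals. The set $M_K(Q)$ is the smallest interval containing $K$ and $\tau(Q)$, and $N_K(P)$ is the stem of $\tau(P)$. Every trunk is coherent, and the rules $f_K$ are generalised medians.
\end{example}

\begin{example}[One order makes the difference]
In Example~\ref{ex:star}, with or without the tenth order, $\Gamma$ is the star with centre $z$. The rule described there is $f_{\{z\}}$. We check the other proper trunks, using the cyclic symmetry of the nine orders.

The trunk $\{a\}$ is not coherent, because $cazb$ does not rank the stem $c,z,a$ in decreasing order. If $K$ consists of $z$ and one or two leaves, we may assume $a\notin K$ and $b\in K$. For $P=abzc$ and $Q=zabc$ the maxima in \eqref{eq:coherent} are then $b$ and $z$.

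Once $Q=abcz$ is admitted, $\{z\}$ fails as well: for $P=cazb$ the maxima are $c$ and $a$. So the ten orders form a dictatorial domain.
\end{example}

\section{The proofs: a road map and the building blocks}\label{sec:tools}

Proposition~\ref{prop:steady} deals with like-minded voters and leads to Theorem~\ref{thm:blocs} in Section~\ref{sec:blocs}. From then on two voters suffice. Propositions~\ref{prop:menus} and~\ref{prop:edges} describe what one of them leaves open to the other. In Section~\ref{sec:path} we apply this description to the whole of a connected adjacency graph. In Section~\ref{sec:hard} we apply it to one triangle, and then use five short claims to extract the solution of a hard problem from a non-dictatorial rule.

A \emph{class} at a profile is the set of all voters of some type that is present. Call a rule $F$ \emph{steady} if, for every profile $R$, every class $V$ at $R$, of type $P$ say, and every $L\in\D$,
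\[
F(R^{V\to L})\succeq_P F(R)\quad\Longrightarrow\quad F(R^{W\to L})=F(R)\ \text{ for all } W\subseteq V.
\]
The next statement is a variant of Propositions 1 and 2 of Slinko and White (2014).

\begin{proposition}\label{prop:steady}
A rule that is not steady is safely manipulable.
\end{proposition}

\begin{proof}
Take $R,V,P,L$ violating steadiness and put $\varphi(W)=F(R^{W\to L})$ for $W\subseteq V$. Then $\varphi$ is not constant and $\varphi(V)\succeq_P\varphi(\emptyset)$. Let $w$ be the worst value of $\varphi$ according to $P$.

Consider the sets $W$ with $\varphi(W)=w$ that have a superset $W'\subseteq V$ with $\varphi(W')\ne w$. There is at least one. If $\varphi(V)\neq w$, any $W$ with $\varphi(W)=w$ will do; if $\varphi(V)=w$, the empty set will do. Choose a maximal such $W$, a corresponding $W'$, and $i\in W'\setminus W$. By maximality, $\varphi(W\cup\{i\})\succ_P w$.

At $R^{W\to L}$ the outcome is $w$ and the voters of type $P$ are those in $V\setminus W$. Voter $i$ gains by switching to $L$. A switch by any subset of $V\setminus W$ gives a value of $\varphi$, which is no worse than $w$.
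\end{proof}

For the rest of this section $\D$ is minimally rich and $f$ is a unanimous strategy-proof two-voter rule. The \emph{menus} of voters 1 and 2 are
\[
M(Q)=\{f(P,Q):P\in\D\},\qquad N(P)=\{f(P,Q):Q\in\D\}.
\]
Strategy-proofness says that
\begin{equation}\label{eq:menus}
f(P,Q)=\max\nolimits_P M(Q)=\max\nolimits_Q N(P),
\end{equation}
and unanimity gives $\tau(P)\in M(P)\cap N(P)$.

We say that $Q$ \emph{accepts} $a$ if $a\in M(Q)$, and \emph{rejects} it otherwise. Let $S_a$ be the set of orders accepting $a$. Call $a$ \emph{free} if $S_a=\D$, and \emph{contested} otherwise. Voter~1 is a dictator exactly when all alternatives are free. A \emph{second} of $a$ is an alternative ranked second in some order of $\D$ with top $a$.

\begin{proposition}\label{prop:menus}
Let $P\in\D$ have top $a$.
\begin{enumerate}
\item[(i)] $Q$ accepts $a$ if and only if $a=\max_Q N(P)$. In particular, $a$ is free if and only if $N(P)=\{a\}$.
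\item[(ii)] $N(P)$ contains nothing that $P$ ranks below a free alternative.
\item[(iii)] If $a$ is contested and has a free second $b$, then $S_a=[a\succ b]$.
\item[(iv)] If some order in $\D$ ranks $a$ between two free seconds of $a$, then $a$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:menus}, $Q$ accepts $a$ exactly when $f(P,Q)=a$, which gives (i). A free alternative belongs to every $M(Q)$, which gives (ii). For (iii) choose $P$ with $b$ second. Then $N(P)=\{a,b\}$ by (i) and (ii), so $S_a=[a\succ b]$ by (i). If $a$ were contested in (iv), part (iii) would give two different descriptions of $S_a$.
\end{proof}

For each edge $ab$ of $\Gamma$ fix orders $P=abT$ and $P'=baT$ in $\D$. Every order accepts its top, so $f(P,P')$ and $f(P',P)$ both lie in $\{a,b\}$. If voter $i$ gets her favourite at both profiles, we give the edge the \emph{label} $i$. Otherwise the two outcomes agree, and we make the edge an \emph{arrow} pointing to that outcome. Exchanging the voters exchanges the labels and leaves the arrows as they are.

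\begin{proposition}\label{prop:edges}
The labels and arrows have the following properties.
\begin{enumerate}
\item[(i)] If $ab$ has label 1, then $S_a=S_b$.
\item[(ii)] If $a\to b$, then $S_a=S_b\cap[a\succ b]\subsetneq S_b$. Hence there is no directed cycle.
\item[(iii)] If an arrow leaves $a$, then all other edges at $a$ are arrows entering $a$.
\item[(iv)] No vertex meets edges of both labels.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P,P'$ be the orders fixed for $ab$. For any nonempty set $B$, the alternatives $\max_P B$ and $\max_{P'}B$ coincide unless both lie in $\{a,b\}$. By \eqref{eq:menus}, therefore,
\begin{equation}\label{eq:outside}
M(P)\setminus\{a,b\}=M(P')\setminus\{a,b\},\qquad
N(P)\setminus\{a,b\}=N(P')\setminus\{a,b\}.
\end{equation}

Suppose $ab$ has label 1 or is the arrow $a\to b$. Then $f(P',P)=b$, so $a\notin N(P')$. If $Q$ accepts $a$, then $f(P',Q)\in\{a,b\}$, and hence $f(P',Q)=b$. Thus $S_a\subseteq S_b$. Having label 1 is symmetric in $a$ and $b$, so (i) follows.

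If $a\to b$, we also have $b=f(P,P')\in N(P)$. By \eqref{eq:outside}, $N(P)=N(P')\cup\{a\}$. An order in $S_b$ has $b$ as its best member of $N(P')$, so it lies in $S_a$ exactly when it ranks $a$ above $b$. Since $P'\in S_b\setminus S_a$, this proves (ii).

Next we show:
\begin{quote}
$(*)$ If $ab$ has label 2 or is the arrow $a\to b$, then no other edge $ac$ has label 1 or is the arrow $a\to c$.
\end{quote}
The hypothesis says that $f(P,P')=b$, so $P'$ rejects $a$. Suppose there were such an edge $ac$. By (i) and (ii),
\[
S_c\cap[a\succ c]\subseteq S_a\subseteq S_c .
\]
Since $P$ accepts $a$, it accepts $c$. By \eqref{eq:outside}, $P'$ accepts $c$ too. But $P'$ ranks $a$ above $c$, so it accepts $a$, a contradiction.

Applying $(*)$ to the rule with the voters exchanged gives the same statement with the labels exchanged. The two statements together give (iii) and (iv).
\end{proof}

\section{Proof of Theorem~\ref{thm:blocs}: from two voters to many}\label{sec:blocs}

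Clearly (c) implies (a), and (a) implies (b). Assume (b). If all orders in $\D$ have the same top, every unanimous rule is dictatorial. So assume there are at least two different tops. By Proposition~\ref{prop:steady} it is enough to prove the following.

\begin{lemma}
Every steady unanimous rule $F$ on $\D$ is dictatorial.
\end{lemma}

\begin{proof}
We use two remarks. First, under a steady rule a voter who is alone in her class cannot gain by misreporting. Second, a strategy-proof two-voter rule $h$ with $h(P,P)=\tau(P)$ for all $P$ is unanimous, because voter~1 can secure a common favourite by copying voter~2.

We proceed by induction on $n$. If $n=2$, each voter either is alone in her class or gets her favourite. So $F$ is strategy-proof and (b) applies.

Let $n\ge3$. Merging voters $i$ and $j$ into a bloc that reports a single order gives a rule $F_{ij}$ for $n-1$ voters. It is unanimous. It is also steady, since its classes and their subsets correspond to classes and subsets of classes for $F$. Hence every $F_{ij}$ has a dictator.

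\medskip\noindent{\bf Case 1:} in every $F_{ij}$ the dictator is the bloc. Then a voter who is not alone in her class gets her favourite, so $F$ is strategy-proof. Fix $Q\in\D$ and put $h(P,P')=F(P,P',Q,\dots,Q)$. This rule is strategy-proof and $h(P,P)=\tau(P)$, so it is dictatorial by (b). But $h(P,Q)=h(Q,P)=\tau(Q)$ for all $P$, a contradiction.

\medskip\noindent{\bf Case 2:} some $F_{ij}$ has a dictator outside the bloc. Say voter~1 is the dictator of $F_{23}$. Take $P,Q$ with different tops. Then $F(P,Q,\dots,Q)=\tau(P)$. This shows that voter~1 is the dictator of every $F_{ij}$ with $i,j\ne1$.

If the whole class of type $Q$ at this profile switches to $P$, the outcome remains $\tau(P)$. By steadiness it remains $\tau(P)$ when any one voter $j\neq1$ switches. So the dictator of $F_{1j}$ is the bloc. We conclude that
\begin{equation}\label{eq:repeat}
F(R)=\tau(R_1)\quad\text{whenever two voters have the same type at } R.
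\end{equation}

Now consider a class $V$ with at least two members at some profile. If $1\in V$, its members get their favourite. If $1\notin V$, then by \eqref{eq:repeat} no switch by the whole class changes the outcome, and by steadiness no switch by one member does. So $F$ is strategy-proof.

Finally, fix any $R_3,\dots,R_n$ and put $h(P,P')=F(P,P',R_3,\dots,R_n)$. By \eqref{eq:repeat}, $h(P,P)=h(P,R_3)=\tau(P)$ for all $P$. Thus $h$ is dictatorial by (b), and its dictator is voter~1. As $R_3,\dots,R_n$ were arbitrary, voter~1 is the dictator of $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:path}: path-connected domains}\label{sec:path}

In this section $\Gamma$ is connected.

\begin{lemma}\label{lem:suff}
If $K$ is a coherent trunk, then $f_K$ is unanimous and strategy-proof. It is dictatorial if and only if $K=\A$.
\end{lemma}

\begin{proof}
Each voter receives her best member of a set that does not depend on her own report, so $f_K$ is strategy-proof. It is unanimous because $\tau(Q)\in M_K(Q)$. If $K=\A$, voter~1 is a dictator.

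Otherwise take $a\notin K$, let $b$ be the next vertex of its stem, and take $P=abT$ and $P'=baT$ in $\D$. As $a\notin M_K(P')$, we have $f_K(P,P')\ne a$, so voter~1 is not a dictator. As $a\in M_K(P)$, we also have $b\in M_K(P)$. Hence $f_K(P',P)=b$, and voter~2 is not a dictator.
\end{proof}

\begin{lemma}\label{lem:nec}
After exchanging the voters if necessary, every unanimous strategy-proof two-voter rule $f$ equals $f_K$ for a coherent trunk $K$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:edges} throughout. Let $K$ be the set of vertices that no arrow leaves. Exactly one arrow leaves each other vertex, and there is no directed cycle. So from any vertex the arrows lead along a unique path into $K$. The arrows therefore form a forest in which each tree has exactly one vertex in $K$. Moreover, the arrows are precisely the edges that do not lie inside $K$. Since $\Gamma$ is connected, so is $\Gamma[K]$. Thus $K$ is a trunk, and its stems follow the arrows.

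The edges of $\Gamma[K]$ are labelled and no vertex meets both labels. After exchanging the voters if necessary, they all have label 1. Then $S_a$ is one and the same set $S$ for all $a\in K$. Applying Proposition~\ref{prop:edges}(ii) along a stem gives
\[
S_x=\{Q\in S: x\in M_K(Q)\}\qquad\text{for all } x\in\A.
\]
Every order accepts its own top, so $S=\D$. Hence $M(Q)=M_K(Q)$ and $\tau(Q)\in M_K(Q)$ for all $Q$.

Now apply Proposition~\ref{prop:edges}(ii) to the rule with the voters exchanged. For an arrow $a\to b$ it says that $a\in N(P)$ if and only if $b\in N(P)$ and $a\succ_P b$. Therefore
\[
x\in N(P)\iff \rho_K(x)\in N(P)\ \text{ and }\ x\in M_K(P).
\]
Taking $x=\tau(P)$ shows that $\rho_K(\tau(P))\in N(P)$. All members of $K$ are free, so by Proposition~\ref{prop:menus}(ii) no other member of $K$ lies in $N(P)$. Hence $N(P)=N_K(P)$. By \eqref{eq:menus}, $K$ is coherent and $f=f_K$.
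\end{proof}

These two lemmas prove part (i). Together with Theorem~\ref{thm:blocs} they prove part (ii). There may be exponentially many trunks, so part (iii) needs one more observation: a failure of coherence identifies a vertex that must be removed.

We first compare nested trunks. Let $K^*$ be a trunk. Every path from a vertex $x$ to $K^*$ contains the $K^*$-stem of $x$. So if $K\supseteq K^*$ and $\Gamma[K]$ is connected, then $K$ contains the $K^*$-stem of each of its members and is itself a trunk. The $K$-stem of any $x$ is then an initial segment of its $K^*$-stem, and the two coincide if $\rho_K(x)\in K^*$. In particular,
\begin{equation}\label{eq:nested}
M_{K^*}(Q)\subseteq M_K(Q)\qquad\text{and}\qquad \rho_{K^*}(x)=\rho_{K^*}(\rho_K(x)).
\end{equation}

\begin{lemma}\label{lem:cut}
Given a trunk $K$ that is not coherent and a vertex $r\in K$, one can find in polynomial time a vertex $e\in K$ that belongs to no coherent trunk $K^*$ with $r\in K^*\subseteq K$.
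\end{lemma}

\begin{proof}
If $\tau(P)\notin M_K(P)$ for some $P$, then by \eqref{eq:nested} there is no such $K^*$, and we take $e=r$. Otherwise we find $P,Q$ with
\[
w:=\max\nolimits_P M_K(Q)\ \neq\ \max\nolimits_Q N_K(P).
\]
Put $s=\rho_K(\tau(P))$ and $t=\rho_K(w)$. Let $e=s$ if $t$ lies on every path from $s$ to $r$, endpoints included, and let $e=t$ otherwise.

Suppose that $K^*\subseteq K$ is a coherent trunk containing $r$ and $e$. Then $t\in K^*$: either $t=e$, or $t$ lies on a path from $s$ to $r$ inside $\Gamma[K^*]$. So $w$ has the same stem for both trunks, and $w\in M_{K^*}(Q)$. By \eqref{eq:nested} and coherence,
\begin{equation}\label{eq:w}
w=\max\nolimits_P M_{K^*}(Q)=\max\nolimits_Q N_{K^*}(P).
\end{equation}
In particular $w\in N_{K^*}(P)$, which gives
\[
\rho_{K^*}(s)=\rho_{K^*}(\tau(P))=\rho_{K^*}(w)=t.
\]
Hence $t$ lies on every path from $s$ to $r$. So $e=s$, which means $s\in K^*$, and therefore $s=t$.

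We now have $w\in M_{K^*}(P)\subseteq M_K(P)$ and $\rho_K(w)=s$, so $w\in N_K(P)$. All members of $N_K(P)$ have root $s\in K^*$, so $N_K(P)\subseteq N_{K^*}(P)$. By \eqref{eq:w}, $w=\max_Q N_K(P)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}(iii)]
For each ordered pair $(r,e_0)$ of distinct alternatives, we search for a coherent trunk containing $r$ and omitting $e_0$. Start with $K=\A$ and $e=e_0$, and repeat the following steps.
\begin{enumerate}
\item If $e=r$, abandon the pair. Otherwise replace $K$ by the component of $r$ in $\Gamma[K\setminus\{e\}]$.
\item If $K$ is not a trunk, abandon the pair. If it is a coherent trunk, output it.
\item Otherwise obtain a new $e$ from Lemma~\ref{lem:cut}.
\end{enumerate}
Suppose a coherent trunk $K^*$ contains $r$ and omits $e_0$. By Lemma~\ref{lem:cut} and the connectedness of $\Gamma[K^*]$, we have $e\notin K^*\subseteq K$ throughout. Connected supersets of trunks are trunks, so the pair is never abandoned. Each round shrinks $K$, so there are at most $|\A|^3$ rounds in all, and each takes polynomial time.
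\end{proof}

\section{Proof of Theorem~\ref{thm:hard}: arbitrary domains}\label{sec:hard}

By Theorem~\ref{thm:blocs}, a non-dictatorial domain carries a unanimous, strategy-proof and non-dictatorial rule for two voters. Its table has $|\D|^2$ entries and can be checked in polynomial time. So the problem is in coNP.

For hardness we use the following problem. We are given disjoint nonempty finite sets $X$ and $Y$. For each $x\in X$ we are given a set $Y_x\subseteq Y$ of two or three elements, with $|Y_x\cap Y_{x'}|\le1$ whenever $x\ne x'$. A \emph{solution} is a set $H\subseteq Y$ meeting each $Y_x$ exactly once.

Without the bound on intersections, and with all sets of size three, the existence of a solution is the NP-complete problem of one-in-three satisfiability without negations (Schaefer, 1978). The bound is easily arranged. Replace each triple $C=\{p,q,r\}$ by a private copy $\{p_C,q_C,r_C\}$. Introduce one new element $\bar p$ for each original element $p$, and add the pairs $\{p_C,\bar p\}$ for all $C\ni p$. These pairs force all copies of $p$ to be treated alike, so solvability is unchanged.

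Given an instance, let $\A=X\cup Y\cup\{u,v,z,c,d\}$, with five new alternatives. The domain $\D$ consists of the orders below. The name of a set stands for those of its members not yet listed, in a fixed order. The dots stand for all remaining alternatives, in a fixed order that puts the remaining members of $X$ above the remaining members of $Y$.
\[
\begin{array}{lll}
\text{(D1)} & \pi\; v\; Y\; u\; X & \text{for each of the six orderings $\pi$ of } z,c,d,\\
\text{(D2)} & z\; u\; v\; Y\; X\; c\; d & \text{(call this order } Q^-),\\
\text{(D3)} & c\; X\; v\; u\; Y\; d\; z & \text{(call this order } Q^+),\\
\text{(D4)} & v\; z\; Y\; X\; u\; c\; d, &\\
\text{(D5)} & v\; u\; z\cdots, &\\
\text{(D6)} & u\; z\cdots, &\\
\text{(D7)} & u\; x\; z\cdots & \text{for } x\in X,\\
\text{(D8)} & y\; u\; z\cdots & \text{for } y\in Y,\\
\text{(D9)} & y\; v\; u\; z\cdots & \text{for } y\in Y,\\
\text{(D10)} & x\; y\; Y_x\; e\; u\; z\cdots & \text{for } x\in X,\ y\in Y_x,\ e\in\{c,d\}.
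\end{array}
\]
This domain is minimally rich and has at most $11+7|X|+2|Y|\le7|\A|$ orders. We show that it is non-dictatorial if and only if the instance has a solution.

Every order in $\D$ has the following three properties.
\begin{enumerate}
\item[(P1)] If $v\succ z$, then $v\succ u$.
\item[(P2)] If $z\succ u$, then $z\succ y\succ x$ for all $y\in Y$ and $x\in X$.
\item[(P3)] If $y\in Y$ and $y\succ u\succ z$, then $y\succ v$. Moreover, in that case $x\succ y'$ whenever $y$ and $y'$ are distinct members of $Y_x$.
\end{enumerate}
Indeed, the hypothesis of (P1) holds only in (D3), (D4), (D5) and (D9), and that of (P2) only in (D1), (D2) and (D4). In these orders the conclusions can be read off.

The hypothesis of (P3) holds in two situations, and in both $y\succ v$. In the first, $y$ is the top of (D8) or (D9), and all of $X$ is above $Y\setminus\{y\}$. In the second, the order has the form (D10) with some top $x_0$, and $y\in Y_{x_0}$. If $x=x_0$, the conclusion is clear. If $x\ne x_0$, then $y'\notin Y_{x_0}$ by the bound on intersections, so again $x\succ y'$.

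\begin{lemma}\label{lem:yes}
If the instance has a solution $H$, then $\D$ is not dictatorial.
\end{lemma}

\begin{proof}
Let $h(x)$ be the member of $H\cap Y_x$. For $Q\in\D$, let $B(Q)$ contain $z,c,d$ and all of $H$, and in addition
\[
\begin{array}{ll}
u \ \text{ if } u\succ_Q z, \qquad & y\in Y\setminus H \ \text{ if } y\succ_Q u\succ_Q z,\\
v \ \text{ if } v\succ_Q z, & x\in X \ \text{ if } x\succ_Q h(x).
\end{array}
\]
Put $f(P,Q)=\max_P B(Q)$. Voter~1 cannot gain by misreporting. The list of orders shows that $\tau(Q)\in B(Q)$ for all $Q$, so $f$ is unanimous. If one voter reports (D6) and the other $Q^-$, the outcome is $z$ whichever way round they are. So there is no dictator.

To see that voter~2 cannot gain, we check that $f(P,Q)$ is the best member, according to $Q$, of a set depending only on $P$.
\begin{itemize}
\item If $\tau(P)\in H\cup\{z,c,d\}$, the set is $\{\tau(P)\}$.
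\item For (D4) it is $\{v,z\}$, and for (D6) it is $\{u,z\}$.
\item For (D5) it is $\{v,u,z\}$. By (P1), $v\in B(Q)$ exactly when $v$ is the best of the three. Otherwise the outcome is the better of $u$ and $z$.
\item For (D7) it is $\{u,z\}$, because by (P2) $u\notin B(Q)$ implies $x\notin B(Q)$.
\item For (D8) and (D9) with $y\notin H$, it is $\{y,u,z\}$ and $\{y,v,u,z\}$ respectively. If $y\in B(Q)$, then $y$ is best in the set by (P3). Conversely, if $y$ is best, then $y\succ_Q z$ forces $u\succ_Q z$ by (P2), so $y\in B(Q)$. If $y\notin B(Q)$, the outcome is the best of the other members, as for (D6) and (D5).
\item For (D10) it is $\{x,h(x)\}$. If $x\succ_Q h(x)$, the outcome is $x$. Otherwise $x\notin B(Q)$, and by (P3) no member of $Y_x\setminus\{h(x)\}$ lies in $B(Q)$. So the outcome is $h(x)$. \qedhere
\end{itemize}
\end{proof}

For the converse, suppose that $\D$ is not dictatorial. By Theorem~\ref{thm:blocs} there is a unanimous, strategy-proof and non-dictatorial two-voter rule $f$. The following claims, in the terminology of Section~\ref{sec:tools}, show that the free members of $Y$ form a solution.

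\begin{claim}\label{cl:core}
After exchanging the voters if necessary, $z$, $c$ and $d$ are free.
\end{claim}

\begin{proof}
By (D1) these alternatives form a triangle in $\Gamma$. If one of its edges were an arrow, two applications of Proposition~\ref{prop:edges}(iii) would make the triangle a directed cycle, which is impossible. So its edges are labelled, and by Proposition~\ref{prop:edges}(iv) the labels agree. We may assume they are 1. Then $S_z=S_c=S_d$.

The order $Q^+$ accepts its top $c$, so it accepts $z$. If $P$ has top $z$, then $z$ is the best member of $N(P)$ according to $Q^+$. But $Q^+$ ranks $z$ last. Hence $N(P)=\{z\}$ and $S_z=\D$.
\end{proof}

\begin{claim}\label{cl:atmost}
If $x\in X$ is contested, then at most one member of $Y_x$ is free.
\end{claim}

\begin{proof}
Distinct $y,y'\in Y_x$ are seconds of $x$ by (D10), and the order (D8) with top $y$ has $y\succ x\succ y'$. Apply Proposition~\ref{prop:menus}(iv).
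\end{proof}

\begin{claim}\label{cl:u}
The alternative $u$ is contested.
\end{claim}

\begin{proof}
Suppose $u$ is free. The seconds of $v$ are $z$ and $u$, and (D1) has $z\succ v\succ u$. So $v$ is free by Proposition~\ref{prop:menus}(iv). The seconds of each $y\in Y$ are $v$ and $u$, and (D1) has $v\succ y\succ u$. So each $y$ is free. By Claim~\ref{cl:atmost}, each $x\in X$ is free. Then voter~1 is a dictator, contrary to assumption.
\end{proof}

\begin{claim}\label{cl:x}
The order $Q^-$ rejects every $x\in X$. In particular, every $x\in X$ is contested.
\end{claim}

\begin{proof}
By Claim~\ref{cl:u}, (D6) and Proposition~\ref{prop:menus}(iii), $S_u=[u\succ z]$. Let $P=u\,x\,z\cdots$. An order (D10) with top $x$ ranks $u$ above $z$, so it accepts $u$, and $u$ is its best member of $N(P)$. Hence $x\notin N(P)$. Now $Q^-$ rejects $u$. If it accepted $x$, we would have $f(P,Q^-)=x$, which is impossible.
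\end{proof}

\begin{claim}\label{cl:atleast}
Every $Y_x$ has a free member.
\end{claim}

\begin{proof}
Suppose all members of $Y_x$ are contested. For $y\in Y_x$, Proposition~\ref{prop:menus}(i) and (ii) show that $N(y\,u\,z\cdots)$ contains $u$ or $z$. The order $Q^-$ ranks both above $y$, so it rejects $y$. It also rejects $x$, by Claim~\ref{cl:x}.

Let $P_c$ and $P_d$ be orders (D10) with top $x$ and with $e=c$ and $e=d$ respectively. Then $f(P_c,Q^-)=c$, so $c\in N(P_c)$. Since $Q^+$ ranks $c$ above $x$, it rejects $x$. On the other hand $d$ is free, so $N(P_d)\subseteq\{x,d\}\cup Y_x$. The best member of this set according to $Q^+$ is $x$, so $Q^+$ accepts $x$. This is a contradiction.
\end{proof}

By Claims~\ref{cl:atmost}, \ref{cl:x} and~\ref{cl:atleast}, each $Y_x$ has exactly one free member, so the instance has a solution. With Lemma~\ref{lem:yes} this proves Theorem~\ref{thm:hard}. \qed

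\section{Discussion}\label{sec:discussion}

We asked on which domains the Gibbard--Satterthwaite theorem holds. Moving like-minded voters in blocs reduced the question to two voters and showed that the answer is the same for safe manipulation. On a path-connected domain a two-voter rule is determined by its trunk, and each failure of coherence forces a definite vertex out of the trunk. This is why the search is efficient. On a general domain strategy-proofness may require that exactly one of several alternatives be free without saying which, and such choices can encode satisfiability.

Corollary~\ref{cor:nogood} is conditional, and it has to be: if $\mathrm{NP}=\mathrm{coNP}$, dictatorial domains do have short certificates. Nor does it exclude criteria that are themselves hard to check, such as statement (b) of Theorem~\ref{thm:blocs}. It does indicate that usable characterisations should be sought within classes of domains, as in Theorem~\ref{thm:path}.

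Three questions seem natural next steps. Aswal, Chatterji and Sen join $a$ and $b$ whenever some order begins $ab$ and another begins $ba$, with no condition on the tails. Is the problem still tractable when only this larger graph is connected? Does it remain coNP-complete when unanimity is strengthened to Pareto efficiency? Finally, the rules in Lemma~\ref{lem:yes} give the voters very different powers. How hard is it to decide whether a domain admits an anonymous, unanimous and strategy-proof rule for every number of voters?

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Aswal, N., Chatterji, S., Sen, A., 2003. Dictatorial domains. Economic Theory 22, 45--62.
\item Barber\`a, S., Peleg, B., 1990. Strategy-proof voting schemes with continuous preferences. Social Choice and Welfare 7, 31--38.
\item Chatterjee, S., Sen, A., 2014. Automated reasoning in social choice theory: some remarks. arXiv:1403.3391.
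\item Chatterji, S., Sanver, M.R., Sen, A., 2013. On domains that admit well-behaved strategy-proof social choice functions. Journal of Economic Theory 148, 1050--1073.
\item Chatterji, S., Zeng, H., 2023. A taxonomy of non-dictatorial unidimensional domains. Games and Economic Behavior 137, 228--269.
\item Gibbard, A., 1973. Manipulation of voting schemes: a general result. Econometrica 41, 587--601.
\item Kalai, E., Muller, E., 1977. Characterization of domains admitting nondictatorial social welfare functions and nonmanipulable voting procedures. Journal of Economic Theory 16, 457--469.
\item Kirousis, L., Kolaitis, P.G., Livieratos, J., 2021. On the computational complexity of non-dictatorial aggregation. Journal of Artificial Intelligence Research 72, 137--183.
\item Panda, A., Pramanik, A., Saxena, R., 2026. Local strategy-proofness and dictatorship. arXiv:2507.00913, version of October 2026.
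\item Pramanik, A., 2015. Further results on dictatorial domains. Social Choice and Welfare 45, 379--398.
\item Roy, S., Storcken, T., 2019. A characterization of possibility domains in strategic voting. Journal of Mathematical Economics 84, 46--55.
\item Sato, S., 2010. Circular domains. Review of Economic Design 14, 331--342.
\item Satterthwaite, M.A., 1975. Strategy-proofness and Arrow's conditions. Journal of Economic Theory 10, 187--217.
\item Schaefer, T.J., 1978. The complexity of satisfiability problems. In: Proceedings of the 10th ACM Symposium on Theory of Computing, 216--226.
\item Sen, A., 2001. Another direct proof of the Gibbard--Satterthwaite theorem. Economics Letters 70, 381--385.
\item Slinko, A., White, S., 2014. Is it ever safe to vote strategically? Social Choice and Welfare 43, 403--427. (Propositions are numbered as in the arXiv version of January 2013.)
\item Yang, Y., 2017. Recognizing linked domain in polynomial time. arXiv:1712.04918.
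\end{list}

\end{document}
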